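# Exact plaquette valence bond crystal of a spin-½ square lattice antiferromagnet with four-spin exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a spin-½ antiferromagnet with the full symmetry of the square lattice whose ground states are exactly the four plaquette resonating-valence-bond products. It contains only two-spin and four-spin exchange of finite range. We prove that it has no other ground state and that its gap stays open in the thermodynamic limit. Four-spin terms cannot be avoided: no uniform finite-range Heisenberg model has these products even as eigenstates.

Frustration can destroy the magnetic order of a two-dimensional quantum antiferromagnet and replace it by a crystal of singlets. The standard setting for this question is the spin-½ square lattice model

$$
\mathcal H_J=J_1\sum_{\rm NN}\mathbf S_i\cdot\mathbf S_j+J_2\sum_{\rm 2NN}\mathbf S_i\cdot\mathbf S_j .\tag{1}
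$$

Zhitomirsky and Ueda [1] proposed that its intermediate phase is a spontaneous array of four-spin singlets, the plaquette resonating-valence-bond (RVB) state, instead of the columnar dimer state [2]. They supported the proposal by approximate energies and small-cluster data.

Later work falls into three groups. The first is numerical. Plaquette order has been reported for the model (1) [3], most recently by tensor networks at $J_2/J_1=0.55$ [4], and for its third-neighbor extension [5].

The second group seeks two-dimensional analogues of the Majumdar–Ghosh chain [6]. The projector models of Klein [7] and of Batista and Trugman [8] have highly degenerate dimer ground states. Gellé *et al.* [9] and Kumar and Kumar [10] obtained fourfold degenerate dimer crystals from four-spin products of projectors. Neither paper proves that the degeneracy is exactly four or that there is a gap.

The third group concerns exact plaquette states. These are known for high-spin ladders [11] and for lattices whose couplings already single out the plaquettes [12]. General parent Hamiltonians [13] allow spontaneous symmetry breaking, but put no restriction on the number of spins in an interaction term.

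In this Letter we realize the state of Ref. [1] exactly on the uniform square lattice, with no term coupling more than four spins, and we prove both its degeneracy and its gap. To our knowledge this is the first such proof for a spin-½ plaquette crystal. Our Hamiltonian differs from (1), and we do not determine the ground state of the pure $J_1$–$J_2$ model.

We represent a spin state by the polynomial $\psi(z)=\langle\uparrow\cdots\uparrow|\prod_i(1+z_iS_i^+)|\psi\rangle$, which is affine in each variable. This device is familiar from valence bond solids [14]. Each variable will be denoted by the name of its site. For consecutive corners $1,2,3,4$ of a plaquette, the RVB singlet $|s\rangle$ of Ref. [1] is, up to normalization,

$$
s(z_1,z_2,z_3,z_4)=(z_1+z_3)(z_2+z_4)-2z_1z_3-2z_2z_4 .\tag{2}
$$

It is the singlet in which both diagonals are triplets. We label a plaquette by its lower left corner and call the two parities of this corner its class $\alpha$. On an even $L\times L$ torus, let $\Psi_\alpha$ be the product of $|s\rangle$ over all plaquettes of class $\alpha$.

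The main part of the Hamiltonian acts on the cross formed by a site $x$ and its upper, lower, left and right neighbors $u,d,l,r$. Let $P_x^{5/2}$ be Klein's projector on total spin 5/2. Let $P_x^{3/2}$ project on the single spin-3/2 multiplet with highest weight $(S_u^-+S_d^--S_l^--S_r^-)|\uparrow\uparrow\uparrow\uparrow\uparrow\rangle$. We put

$$
\mathcal H_0=\sum_x\big(P_x^{5/2}+\mu P_x^{3/2}\big),\qquad \mu>0 .\tag{3}
$$

A five-site operator invariant under spin rotations and time reversal contains only a constant, two-spin terms and four-spin terms. Taking traces shows that the two-spin part of (3) has first, second and third neighbor couplings

$$
J_1=\tfrac12+\tfrac{\mu}{6},\qquad J_2=\tfrac12-\tfrac{\mu}{3},\qquad J_3=\tfrac14+\tfrac{\mu}{6}.
$$

For $\mu<3/2$ all three are antiferromagnetic, and $\mu=3/5$ gives $J_2/J_1=1/2$.

Write $P_x=P_x^{5/2}+P_x^{3/2}$. Taking overlaps with the coherent states of the two multiplets shows that $P_x\psi=0$ is equivalent to

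$$
\psi=0,\quad(\partial_u+\partial_d-\partial_l-\partial_r)\psi=0\qquad\text{whenever }x=u=d=l=r .\tag{4}
$$

If $x,u,r$ are three corners of the plaquette (2), then $s=0$ and $\partial_us=\partial_rs$ at $x=u=r$. Hence $\mathcal H_0$ annihilates every tiling by singlets $|s\rangle$. This includes tilings in which whole rows of plaquettes have slid by one site, so a second term is needed.

Consider the vertical two-leg ladder through a plaquette $p$. Let $\mathbf R_y$ be the spin of rung $y$ and $\mathbf T_y=\mathbf R_y+\mathbf R_{y+1}$, so that $\mathbf T_0$ is the spin of $p$. With $\varphi(y)=\max(0,1-|y|/m)$ define

$$
X_t=\Big(\sum_{y\ \rm even}\varphi(y-t)\mathbf T_y\Big)\cdot\Big(\sum_{y\ \rm odd}\varphi(y-t)\mathbf T_y\Big),\qquad
Y_p=\sum_{|t|\le M}e^{-|t|/m}X_t .\tag{5}
$$

The two factors of $X_t$ can be written in either order. Thus the two-spin operator $Y_p$ annihilates both plaquette tilings of its ladder. Let $Y'_p$ be the horizontal version, and set

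$$
\mathcal H=\mathcal H_0+\kappa\mathcal H_1,\qquad
\mathcal H_1=\sum_p\ \sum_{\substack{5\le\nu\le\rho\\ \nu\ \rm odd}}\big(Y_pY_{p+\nu\hat x}+Y'_pY'_{p+\nu\hat y}\big).\tag{6}
$$

This Hamiltonian has finite range and at most four-spin terms. It is invariant under spin rotations, time reversal and all lattice symmetries. In each product one of the two ladders is tiled by $\Psi_\alpha$, so $\mathcal H\Psi_\alpha=0$. Products of factors that vanish on different crystals were also the basis of Refs. [9,10]. Here the factors are not manifestly positive, and the difficulty is to exclude negative energies.

Our main result is the following. *For every $\mu>0$ there are integers $m,M,\rho,L_0$ and numbers $\kappa_0,\gamma>0$ such that, for all $0<\kappa\le\kappa_0$ and all even $L\ge L_0$,*

$$
\mathcal H\,\Pi=0,\qquad \mathcal H\ge\gamma\kappa\,(1-\Pi),\tag{7}
$$

*where $\Pi$ projects on the four-dimensional span of the $\Psi_\alpha$.*

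We prove (7) by solving the cross constraints on a ladder, using them to make $Y_p$ almost positive, and then combining the two lattice directions. Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $L$ or $M$, and they do not depend on $m$ until $m$ has been fixed.

We first need some properties of the plaquette states. Let $\Lambda$ be a ladder segment, a rectangle or the torus. Let $\pi_\Lambda^\alpha$ project on the states in which all plaquettes of class $\alpha$ contained in $\Lambda$ are in $|s\rangle$. Two classes occur for a ladder and four otherwise. Denote the sum of the ranges by $V_\Lambda$ and its projector by $\Pi_\Lambda$, and put $D_\Lambda=1-\Pi_\Lambda$.

Two distinct overlapping plaquettes cannot both be in $|s\rangle$, because this pure state entangles the shared sites with the remaining ones. The product of their projectors therefore has norm at most some $\theta<1$. If $\Lambda$ contains $k$ disjoint such pairs of classes $\alpha\ne\beta$, then $\|\pi_\Lambda^\alpha\pi_\Lambda^\beta\|\le\theta^k$.

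On a ladder of three or more rungs, the two ranges are thus independent, with an angle bounded away from zero. For ladders of at least $\ell$ rungs, and for regions containing an $\ell\times\ell$ square, the Gram operator of the ranges tends to the identity as $\ell\to\infty$. The ranges are then independent, and uniformly in $\Lambda$

$$
\Pi_\Lambda=\sum_\alpha\pi_\Lambda^\alpha+o(1).\tag{8}
$$

Suppose the ranges are already independent on a subregion $Z\subset\Lambda$. Then the components of a vector of $V_\Lambda$ are extracted by oblique projectors acting on $Z$ alone. If $Z$ also lies in $\Lambda'$, the two decompositions must agree, and

$$
V_\Lambda\cap V_{\Lambda'}=\sum_\alpha{\rm ran}\,\pi_\Lambda^\alpha\pi_{\Lambda'}^\alpha .\tag{9}
$$

Now cut $\Lambda$ into blocks with sides between $\ell$ and $2\ell$. A window $W$ consists of two adjacent blocks of a ladder, or of $2\times2$ blocks in the plane. Each window meets at most eight others and shares a block with each of them. Lemma 6.3 of Ref. [15] states that

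$$
D_WD_{W'}+D_{W'}D_W\ge-\|\Pi_W\Pi_{W'}-\Pi_W\wedge\Pi_{W'}\|\,(D_W+D_{W'}),
$$

where $\wedge$ denotes the projector on the intersection. By (8) and (9), the norm is $o(1)$ for overlapping windows. We fix $\ell$ so large that $(\sum D_W)^2\ge\frac12\sum D_W$. Repeated use of (9) identifies the kernel of $\sum D_W$ with $V_\Lambda$. Hence

$$
D_\Lambda\le2\sum_{W\subset\Lambda}D_W .\tag{10}
$$

This is the usual gap argument for valence bond states [13,15].

We next restrict the cross constraints to a vertical ladder. Let $x$ lie on an interior rung, with $r$ on the same rung and $l$ outside the ladder. The other leg is treated by reflection. The equations $P_x\psi=0$ and $P_xS_l^a\psi=0$, $a=1,2,3$, together say that (4) holds after any operator has acted on $l$. They are therefore equivalent to

$$
\psi=0,\quad(\partial_u+\partial_d-\partial_r)\psi=0\qquad\text{whenever }x=u=d=r .\tag{11}
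$$

Let $F_x$ be the four-site projector whose kernel is (11). Comparison of kernels in finite dimension gives

$$
P_x\le F_x\le C\Big(P_x+\sum_aS_l^aP_xS_l^a\Big).\tag{12}
$$

We claim that on a ladder $I$ of at least five rungs, the common kernel of these $F_x$ is $V_I$. Both tilings satisfy (11), so only the converse needs proof.

Take first one rung with sites $a,b$, whose neighbors along the legs are $a_\pm,b_\pm$. Conditions (11) at $a$ and $b$ imply

$$
\psi=\sum_{\sigma,\tau=\pm}s_{\sigma\tau}f_{\sigma\tau},\qquad s_{\sigma\tau}=s(a,a_\sigma,b_\tau,b),\tag{13}
$$

where $f_{\sigma\tau}$ does not depend on the four variables of $s_{\sigma\tau}$. To see this, note that both the conditions and the form (13) are SU(2) invariant. It suffices to treat a highest-weight state of the six spins. Its polynomial is homogeneous of degree at most three and is unchanged by a common shift of all variables.

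The restriction $\Theta$ of this polynomial to $a=b=z$ is a polynomial in $\xi_\sigma=a_\sigma-z$ and $\eta_\tau=b_\tau-z$, affine in each. By (11), every monomial contains a $\xi$ and an $\eta$. The restriction of $s_{\sigma\tau}$ is $\xi_\sigma\eta_\tau$, which accounts for all $\Theta$ of degree two. In degree three the four coefficients of $\Theta$ sum to zero, because $\Theta$ is at most quadratic in $z$. Such polynomials are spanned by $\xi_\sigma\eta_\tau(a_{-\sigma}-b_{-\tau})$.

After subtracting terms of the form (13), we may thus assume $\Theta=0$, that is, $\psi=(a-b)\chi(a_\pm,b_\pm)$. The derivative conditions make $\chi$ vanish at $a_+=a_-$ and at $b_+=b_-$. The one remaining state also has the form (13), since

$$
\sum_{\sigma,\tau}\sigma\tau\,s_{\sigma\tau}\,(a_{-\sigma}-b_{-\tau})=3(a-b)(a_+-a_-)(b_+-b_-).
$$

Now take five rungs $(a_y,b_y)$, $0\le y\le4$, and apply (13) to rung 1. We must eliminate the slanted terms $f_{+-}$ and $f_{-+}$. Set $a_1=a_2=b_2=a_3=w$, and let a prime denote subtraction of $w$. The first condition (11) at $a_2$ reads

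$$
\big[a_0'b_0'+b_1'(b_0'-2a_0')\big]f_{--}+b_0'b_1'f_{+-}-2a_0'b_1'f_{-+}=0 .
$$

No $f$ depends on $b_1$. On this set we therefore have $f_{--}=0$, $f_{+-}=2a_0'\Gamma$ and $f_{-+}=b_0'\Gamma$, where $\Gamma(w,b_3)$ is affine in each argument. The condition at $b_2$ likewise gives $f_{+-}=a_0'\tilde\Gamma$ and $f_{-+}=2b_0'\tilde\Gamma$ when $a_2=b_2=b_3=w$, with $\tilde\Gamma=\tilde\Gamma(w,a_3)$.

At $a_3=b_3=w$ these relations require $2\Gamma=\tilde\Gamma$ and $\Gamma=2\tilde\Gamma$, so both vanish. Thus $\Gamma=g(b_3-w)$ and $\tilde\Gamma=\tilde g(a_3-w)$, where $g,\tilde g$ depend only on sites outside rungs $0,\dots,3$. An affine function of $b_2$, or of $a_2$, is determined by two of its values. Hence

$$
\begin{aligned}
f_{+-}&=2g(a_0-a_3)(b_3-b_2)+\tilde g(a_0-b_3)(a_3-b_2),\\
f_{-+}&=g(b_0-a_3)(b_3-a_2)+2\tilde g(b_0-b_3)(a_3-a_2).
\end{aligned}\tag{14}
$$

Next set $a_2=a_3=b_3=a_4=w$ and $a_0=a_1=b_1=b_2=z$. Only $s_{+-}$ survives, and

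$$
\psi=-(2g+\tilde g)(w-z)^3(b_0-z).
$$

The condition at $a_3$ gives $2g+\tilde g=0$. Exchanging the legs gives $g+2\tilde g=0$. The slanted terms therefore vanish.

The term $s_{++}f_{++}$ satisfies (11) on rung 2, so $s_{--}f_{--}$ does too. This means that $f_{--}$ and $(\partial_{a_3}-\partial_{b_2})f_{--}$ vanish at $a_2=b_2=a_3$. Equivalently, these three sites have spin ½ and the diagonal $(a_3,b_2)$ is a triplet. By the condition at $b_2$, the other diagonal is a triplet as well. It follows that

$$
(\mathbf S_{a_3}+\mathbf S_{b_2})\cdot(\mathbf S_{a_2}+\mathbf S_{b_3})=-2,
$$

so $f_{--}$ has this plaquette in $|s\rangle$.

We have shown that $\psi$ is a sum of the two tilings on rungs $0,\dots,3$. By reflection the same holds on rungs $1,\dots,4$. Equation (9), with overlaps of three rungs, extends this to every longer ladder and proves the claim.

Let $N_I$ be the sum of $F_x$ over the interior rungs of $I$. Windows have only finitely many lengths, so the claim and (10) give

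$$
D_I\le CN_I\tag{15}
$$

for all ladders of at least five rungs, with $C$ independent of the length.

We can now bound $X_0$ from below. Let $I$ consist of rungs $-m,\dots,m+1$, and let $K_I$ be the sum of $P_x$ over its interior rungs. Let $N'$ be the part of $N_I$ with $|y|\le m/2$. Write $X_0=\mathbf U^2-\mathbf G^2$, where

$$
\mathbf U=\sum_y\bar\varphi_y\mathbf R_y,\qquad
\mathbf G=\sum_y(-1)^y\,\frac{\varphi(y)-\varphi(y-1)}2\,\mathbf R_y,\qquad
\bar\varphi_y=\frac{\varphi(y)+\varphi(y-1)}2 .
$$

Take a unit vector $\psi\perp V_I$ with $K_I\psi=0$. By (15), $\langle N_I\rangle\ge c$.

Divide the crosses into six families according to their leg and to $y$ mod 3. The crosses within a family are disjoint. For two of them $P_xP_{x'}U^a\psi=0$, because each spin in $U^a$ commutes with at least one of the two projectors. The vectors $P_xU^a\psi$ within a family are thus orthogonal, and

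$$
6\|U^a\psi\|^2\ge\sum_x\|P_xU^a\psi\|^2 .
$$

The projector $P_x$ commutes with the total spin of its cross and with all spins outside the cross. For $x$ on rung $y$ this gives

$$
P_xU^a\psi=-\bar\varphi_yP_xS_l^a\psi+O(1/m).
$$

Since $\bar\varphi_y\ge1/3$ for $|y|\le m/2$, Eq. (12) yields

$$
\langle\mathbf U^2\rangle\ge c\langle N'\rangle-C/m .\tag{16}
$$

To bound $\mathbf G$, cut $I$ into segments $J$ of between $k$ and $2k$ rungs, and let $G_J^a$ be the corresponding parts of $G^a$. Their coefficients are $O(1/m)$, so $\|G_J^a\|\le Ck/m$. On either tiling of $J$, different plaquettes contribute orthogonal vectors, and at most two rungs are left over. The angle between the tilings is bounded below, so $\|G_J^a\Pi_J\|^2\le Ck/m^2$. Equation (15) and the Schwarz inequality then give

$$
\langle\mathbf G^2\rangle\le\frac{Cm}{k}\sum_J\Big(\frac{k}{m^2}+\frac{k^2}{m^2}\langle N_J\rangle\Big)\le\frac Ck+\frac{Ck}{m}\langle N_I\rangle .\tag{17}
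$$

Choose $k\approx\sqrt m$ and use $\langle N_I\rangle\ge c$. For suitable constants, the operator $X_0-cN'+Cm^{-1/2}N_I$ is then strictly positive as a form on $\ker K_I\cap V_I^\perp$. Both this operator and $K_I$ annihilate $V_I$. In finite dimension, a form that is strictly positive on the kernel of $K_I\ge0$ becomes positive when a large multiple of $K_I$ is added. Hence, for some $\lambda=\lambda(m)$,

$$
X_0+\lambda K_I\ge cN'-Cm^{-1/2}N_I .\tag{18}
$$

Sum the translates of (18) with the weights in (5), taking $M\ge m$. On a rung with $|y|\le M$, at least $m/2$ translates contribute to the positive term and at most $2m$ to the negative one. All their weights lie within a fixed factor of $e^{-|y|/m}$. The coefficient of $F_x$ is therefore at least $(cm-C\sqrt m)e^{-|y|/m}$. We now fix $m$ so that this exceeds $e^{-|y|/m}$. Negative coefficients then occur only on the $O(m)$ rungs at the two ends, where they are $O(e^{-M/m})$.

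Let $K_p$ be the corresponding weighted sum of the operators $K_I$, and let $E_p$ be the union of the translates of $I$. Let $J_p$ be the central segment with rungs $-n,\dots,n+1$, where $n=4\ell+5$. For $M\ge n+m$, Eq. (15) gives

$$
cD_{J_p}\le\hat Y_p\le CD_{E_p},\qquad
\hat Y_p=Y_p+\lambda K_p+\varepsilon D_{E_p},\qquad\varepsilon=Ce^{-M/m}.\tag{19}
$$

The upper bound holds because $\hat Y_p$ annihilates $V_{E_p}$ and has norm bounded uniformly in $M$.

For each pair $p,q$ in (6), the operators $\hat Y_p$ and $\hat Y_q$ act on disjoint sites. Expanding the product and dropping a nonnegative term gives

$$
Y_pY_q\ge cD_{J_p}D_{J_q}-C(K_p+K_q)-C\varepsilon D_{E_p}D_{E_q}.\tag{20}
$$

The same inequality holds for horizontal ladders.

It remains to show that the first term of (20) selects the four crystals. Fix $\rho=n+6$ and put the origin at the lower left corner of a two-dimensional window $W$. Let $v_i$ be the vertical segment $J_{(i,0)}$, and let $h_j$ be the horizontal segment centered at $(0,j)$. Suppose that

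$$
D_{v_i}D_{v_{i'}}\psi=D_{h_i}D_{h_{i'}}\psi=0
$$

for all $0\le i<4\ell$ and $i'\in\{n+5,n+6\}$ with $i'-i$ odd. All these pairs occur in (6). We show that $\psi\in V_W$.

The segments $v_{n+5}$ and $v_{n+6}$ share a column. By the overlap bound and (8), their spaces $V$ have no common nonzero vector when $\ell$ is large. Thus $Q=D_{v_{n+5}}+D_{v_{n+6}}$ is invertible. So is its horizontal analogue $Q'$. The operator $Q$ acts on sites disjoint from every $h_j$, and $Q'$ on sites disjoint from every $v_i$.

Consequently $\psi$ is the sum of the four vectors

$$
\chi=Q^{-1}Q'^{-1}D_{v_{i'}}D_{h_{j'}}\psi,\qquad i',j'\in\{n+5,n+6\}.
$$

Each of them lies in $V_{v_i}$ for all $0\le i<4\ell$ of one parity, and in $V_{h_j}$ for all $0\le j<4\ell$ of one parity.

Consider such a crossing plaquette $(i,j)$. Let $\chi_1$ be the component of $\chi$ in the tiling of $v_i$ that omits this plaquette. It is extracted by an operator on the last three rungs of $v_i$, so it still lies in $V_{h_j}$. Split $\chi_1$ in the same way along $h_j$. Each part has plaquette $(i,j+1)$ in $|s\rangle$, together with one of the overlapping plaquettes $(i,j)$ and $(i+1,j)$. Both parts must vanish.

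Hence every crossing plaquette of $\chi$ is in $|s\rangle$, and $\psi\in V_W$. Comparing kernels on this finite region and summing over the windows of the torus, we obtain

$$
\sum_WD_W\le C\sum_{\rm pairs}D_{J_p}D_{J_q},\tag{21}
$$

where the sum includes both orientations.

The last term of (20) is controlled by the same windows. Enclose $E_p$ and $E_q$ in a rectangle $\Lambda$ made of blocks, of length $O(M)$ and bounded width. Each of the four crystals tiles one of the two ladders. The projector $D_{E_p}D_{E_q}$ therefore annihilates $V_\Lambda$, and by (10) it is at most $2\sum_{W\subset\Lambda}D_W$. A given window lies in $O(M)$ of these rectangles. Summing (20) gives

$$
\mathcal H_1+C\sum_xP_x\ge\big(c-CMe^{-M/m}\big)\sum_WD_W .\tag{22}
$$

Fix $M$ so that the bracket is positive, and take $L_0$ large enough that none of these regions wraps around the torus. Since $\mathcal H_0\ge\min(1,\mu)\sum_xP_x$, we may choose $\kappa_0=\min(1,\mu)/C$, with $C$ the constant on the left of (22). Then $\mathcal H\ge c\kappa\sum_WD_W$, and (10) on the torus proves (7).

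We turn to the consequences of this result. Each crystal is magnetically disordered, with no spin correlations between different plaquettes. The columnar dimer state is excluded already by the five-site term. In that state the center of every cross forms a singlet with one arm, and the other three arms are uncorrelated. This gives $\langle P_x^{5/2}\rangle=0$ and $\langle P_x^{3/2}\rangle=1/16$. Equation (7) at $\kappa_0$ implies $\mathcal H\ge(1-\kappa/\kappa_0)\mathcal H_0$. The columnar state therefore lies above the plaquette state by at least $(1-\kappa/\kappa_0)\mu/16$ per site.

The solvable point also belongs to an extended phase, by the stability theorem of Nachtergaele, Sims and Young (Ref. [16], Sec. 8, the case of broken translations). That theorem concerns finite-range frustration-free models with a uniform gap on boxes and tori and with finitely many periodic ground states obeying

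$$
\pi_\Lambda^\alpha A\,\pi_\Lambda^\beta=\delta_{\alpha\beta}\langle A\rangle_\alpha\,\pi_\Lambda^\alpha
$$

up to errors that decay rapidly with the distance from the local operator $A$ to the boundary. It states that the gap and the symmetry breaking survive sufficiently weak short-range translation-invariant perturbations.

In our model this relation is exact for $\alpha=\beta$, and the overlap bound makes the error exponentially small for $\alpha\neq\beta$. Moreover, every inequality leading to (22) is local. Using all translates of one window and applying (10), we can regroup $\mathcal H$ into translates of one operator $h$ on a large square $B$, with $h$ bounded above and below by positive multiples of $D_B$. This gives frustration-freeness and the required gaps. The gapped plaquette crystal thus persists in $\mathcal H+\epsilon\mathcal H_J$, for any fixed $J_1,J_2$ and all sufficiently small $\epsilon$.

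Finally, we show that four-spin exchange is the least that permits an exact solution. The rotationally invariant three-spin term is odd under time reversal, so it is enough to exclude two-spin models. Suppose that $\Psi_{(0,0)}$ is an eigenstate of $\sum J(x-y)\,\mathbf S_x\cdot\mathbf S_y$, where $J(\delta)=J(-\delta)$ is nonzero and of finite range.

The amplitude for exciting any two distinct plaquettes $p,q$ of the crystal must then vanish. The only linear relation among the four vectors $S_x^a|s\rangle$, $x\in p$, is that their sum is zero. Therefore

$$
J(x-y)-J(x'-y)-J(x-y')+J(x'-y')=0\qquad(x,x'\in p,\ \ y,y'\in q).
$$

Let $\delta=x-y$ be the lexicographically last vector with $J(\delta)\ne0$. If both components of $\delta$ are even, place $x$ and $y$ at the corners $(0,1)$ of their plaquettes. Otherwise place $x$ at the corner $(0,0)$, so that $y$ is at one of the other three corners. In both cases $p\ne q$, and we can choose $x'$ later than $x$ and $y'$ earlier than $y$. The other three arguments of $J$ then come after $\delta$. This forces $J(\delta)=0$, a contradiction.

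The range of $\mathcal H_1$ and the constant $\gamma$ come from finite-dimensional bounds that we have not evaluated. It remains open whether the gapped phase established here extends as far as the intermediate region of the model (1).

---

[1] M. E. Zhitomirsky and K. Ueda, Phys. Rev. B **54**, 9007 (1996); cond-mat/9603152.

[2] N. Read and S. Sachdev, Phys. Rev. Lett. **62**, 1694 (1989).

[3] S.-S. Gong, W. Zhu, D. N. Sheng, O. I. Motrunich, and M. P. A. Fisher, Phys. Rev. Lett. **113**, 027201 (2014).

[4] X.-Y. Zhang, J. Haegeman, and Y. He, arXiv:2611.09881.

[5] M. Mambrini, A. Läuchli, D. Poilblanc, and F. Mila, Phys. Rev. B **74**, 144422 (2006).

[6] C. K. Majumdar and D. K. Ghosh, J. Math. Phys. **10**, 1388 (1969).

[7] D. J. Klein, J. Phys. A **15**, 661 (1982).

[8] C. D. Batista and S. A. Trugman, Phys. Rev. Lett. **93**, 217202 (2004).

[9] A. Gellé, A. M. Läuchli, B. Kumar, and F. Mila, arXiv:0704.2352.

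[10] R. Kumar and B. Kumar, arXiv:0803.3306.

[11] S. Chen, C. Wu, S.-C. Zhang, and Y. Wang, cond-mat/0507234.

[12] C. Boos and K. P. Schmidt, arXiv:1912.09060.

[13] B. Nachtergaele, Commun. Math. Phys. **175**, 565 (1996).

[14] D. P. Arovas, A. Auerbach, and F. D. M. Haldane, Phys. Rev. Lett. **60**, 531 (1988).

[15] M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).

[16] B. Nachtergaele, R. Sims, and A. Young, Ann. Henri Poincaré **23**, 393 (2022); arXiv:2010.15337.
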